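\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\FF{{\mathbb F}}
\def\NN{{\mathbb N}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\scrP{{\mathcal P}}
\def\scrS{{\mathcal S}}
\def\SL{\operatorname{SL}}
\def\Hom{\operatorname{Hom}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title[Matrices with a fixed entry]{Matrices with a fixed entry and finite quotients of the modular group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H_q$ be the group generated by the matrices in $\Gamma_0(N)$ with upper left entry $q$. In connection with Weil's converse theorem, Bettin et al.\ conjectured that $H_q$ contains $\Gamma_1(N)$ for all large $q$ coprime to $N$. We prove that this holds in every fixed finite quotient of $\Gamma_0(N)$, congruence or not, provided $\varphi(q)/q$ stays bounded away from zero. This covers all large primes and prime powers. The proof shows that two exceptional moduli cannot be congruent modulo a suitable fixed integer.
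\end{abstract}

\maketitle

\section{Introduction}\label{secIntro}

For coprime positive integers $N$ and $q$, consider the group
\begin{equation}\label{Hq}
H_q=\bigg\langle \begin{pmatrix} q & B\\ C & D\end{pmatrix}\in\Gamma_0(N)\bigg\rangle .
\end{equation}
It arises in converse theorems. The functional equations for the additive twists of a Dirichlet series by the rational points $a/q$ express the transformation law of the associated Fourier series under the generators in \eqref{Hq}. Twists of the single modulus $q$ therefore imply modularity whenever $H_q\supseteq\Gamma_1(N)$.

Weil's converse theorem \cite{Weil} uses a set of prime moduli which meets every reduced arithmetic progression. Diaconu, Perelli and Zaharescu \cite{DPZ} showed that one well chosen prime is enough in the presence of an Euler product. Bettin, Bober, Booker, Conrey, Lee, Molteni, Oliver, Platt and Steiner \cite[Conjecture 3.1]{BBB} conjectured that
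\begin{equation}\label{conj}
H_q\supseteq\Gamma_1(N)\quad\text{for every sufficiently large $q$ coprime to $N$,}
\end{equation}
and proved the inclusion for almost all $q$ and for almost all primes.

In abelian quotients, \eqref{conj} becomes a question about modular symbols with a fixed denominator, of the kind used by Ash and Stevens \cite{AS} to study twisted $L$-values modulo a prime. Kim and Sun \cite{KS} showed that the symbols whose denominator is a high power of a fixed prime span a subgroup of finite index in the homology of the modular curve. The recent preprint \cite[Theorem 4.9]{Cusp} shows that they generate the $\ell$-adic homology for fixed $\ell$. Here we treat arbitrary finite quotients and much more general moduli.

Given $0<\epsilon\le1$, call $q\in\NN$ \emph{admissible} if $\gcd(q,N)=1$ and $\varphi(q)\geq\epsilon q$, where $\varphi$ is Euler's function. For $\epsilon=\frac12$ this includes every prime power coprime to $N$.

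\begin{thm}\label{thm1}
Fix $N,n\in\NN$ and $0<\epsilon\le 1$. For every sufficiently large admissible $q$, each subgroup of index at most $n$ in $\Gamma_0(N)$ which contains $H_q$ also contains $\Gamma_1(N)$. In particular, if $\pi$ is any homomorphism from $\Gamma_0(N)$ to a finite group, then
$$\pi(H_q)\supseteq\pi(\Gamma_1(N))$$
for all but finitely many admissible $q$.
\end{thm}

The assertion is elementary for congruence subgroups, so its content lies in the noncongruence ones. The group $H_q$ is finitely generated, and hence by M.~Hall's theorem \cite{Hall} it is an intersection of subgroups of finite index. Thus \eqref{conj} is equivalent to the statement of Theorem \ref{thm1} with a threshold independent of $n$ and $\epsilon$. We do not obtain this uniformity, and \eqref{conj} itself remains open. For admissible $q$, Theorem \ref{thm1} reduces it to showing that the index of $H_q$ is eventually bounded.

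For modular forms we obtain a converse theorem in which the moduli form an arbitrary infinite set of primes, however sparse.

\begin{cor}\label{cor1}
Let $f$ be a modular form of integral weight $k$ for some subgroup of finite index in $\SL(2,\ZZ)$, and let $\psi$ be a Dirichlet character modulo $N$. Suppose that for infinitely many primes $q$ we have $f|_k\gamma=\overline{\psi}(q)f$ for all the generators $\gamma$ in \eqref{Hq}. Then $f$ is modular for $\Gamma_1(N)$.
\end{cor}

Theorem \ref{thm1} follows from a more precise result, stated in Section \ref{secMain}, according to which two exceptional moduli repel each other. The central step is carried out in Section \ref{secRational}. If a subgroup $K$ contains $H_q$ and $H_{q'}$, and $q-q'$ is divisible by all small primes, then $K$ identifies many rational points with their translates by a fixed fraction $t/p$. Here $p$ is the least prime not dividing $qq'(q-q')$. With the help of the large sieve we deduce that this translation normalizes the intersection of $K$ with a congruence subgroup. In Sections \ref{secNonab} and \ref{secAb} we show that such a symmetry forces $K$ to be a congruence subgroup.

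\begin{remark}
As in Siegel's theorem on exceptional zeros, the argument compares two hypothetical exceptions. It gives an effective bound for the number of exceptional $q$ in Theorem \ref{thm1}, but none for their size. The condition $\varphi(q)\ge\epsilon q$ is used only to find enough primes below $p$ which divide neither $q$ nor $q'$.
\end{remark}

\section{Preliminaries}\label{secPrelim}

Let $G=\SL(2,\ZZ)$. It acts on column vectors, which we write as pairs $(x,y)$. We denote by $\Gamma(L)$ the principal congruence subgroup of level $L$ and put
$$
T^s=\begin{pmatrix}1&s\\0&1\end{pmatrix},\qquad T=T^1,\qquad W=\begin{pmatrix}1&0\\N&1\end{pmatrix}.
$$
If $\gamma$ is a generator in \eqref{Hq}, then so are $\gamma T$ and $W\gamma$. Hence $T,W\in H_q$. For every multiple $L$ of $N$ we have
\begin{equation}\label{TW}
\Gamma_1(N)=\langle T,W\rangle\,\Gamma(L).
\end{equation}
Indeed, multiplying $\sm abcd\in\Gamma_1(N)$ on the left alternately by powers of $T$ and $W$, we can arrange in turn that, modulo $L$, the entry $a$ is a unit, $c\equiv N$, $a\equiv1$, $c\equiv 0$ and $b\equiv0$.

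An element of $G$ which fixes a non-zero vector is unipotent. The unipotent elements of $\Gamma(L)$ are the $G$-conjugates of the powers of $T^L$. We use the following known results.

\begin{itemize}
\item[(A)] (Fricke, Wohlfahrt \cite{Wohlfahrt}.) If $L\mid L'$, then $\Gamma(L)$ is generated by $\Gamma(L')$ and the unipotent elements of $\Gamma(L)$. This can be checked one prime $\ell$ at a time: $\SL(2,\ZZ/\ell^j\ZZ)$ is generated by elementary matrices, and for $j\geq1$ the quotient $\Gamma(\ell^j)/\Gamma(\ell^{j+1})\simeq\mathfrak{sl}_2(\FF_\ell)$ is spanned by the nilpotent matrices $\sm0100$, $\sm0010$, $\sm1{-1}1{-1}$.

\item[(B)] (Beyl \cite{Beyl}.) The Schur multiplier of $\SL(2,\ZZ/m\ZZ)$ has order two if $4\mid m$ and is trivial otherwise.

\item[(C)] (The large sieve \cite[Theorem 7.13]{IK}.) For all complex numbers $a_j$,
$$
\sum_{r\le Q}\ \sum_{\substack{\chi\bmod r\\ \text{primitive}}}\bigg|\sum_{j\le X}a_j\chi(j)\bigg|^2\le(Q^2+X)\sum_{j\le X}|a_j|^2 .
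$$

\item[(D)] (Linnik's theorem in quantitative form \cite[Chapter 18]{IK}.) There is an absolute constant $C_0$ such that for every $Q\geq2$ each reduced residue class modulo $Q$ contains at least $Q$ primes not exceeding $Q^{C_0}$.
\end{itemize}

Given $L$ and a prime $p\nmid L$, we set $\sigma=\sm p001$ and
\begin{equation}\label{groups}
\Gamma=\Gamma(L),\qquad \Gamma^*=\sigma^{-1}\Gamma(L)\,\sigma,\qquad \Delta=\sigma^{-1}\Gamma(Lp)\,\sigma .
\end{equation}
Explicitly,
$$
\Delta=\bigg\{\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\Gamma:\ a\equiv d\equiv1\bmod p,\quad c\equiv0\bmod p^2\bigg\}.
$$
The group $\Delta$ is normal in $\Gamma^*$ with quotient $\SL(2,\FF_p)$, and the image of $\Gamma\cap\Gamma^*$ in this quotient is the group of lower triangular matrices. If $L\mid t$ and $p\nmid t$, then $T^{t/p}=\sigma^{-1}T^t\sigma$ lies in $\Gamma^*$, and its image is a non-trivial upper unipotent matrix. Therefore
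\begin{equation}\label{gen}
\Gamma^*=\langle\,\Gamma\cap\Gamma^*,\ T^{t/p}\,\rangle .
\end{equation}

The next statement is Ihara's lemma, in the form familiar from \cite{Ribet} and from Serre's argument in \cite{Thompson}.

\begin{lem}\label{ihara}
Let $F$ be a finite group, and let $\rho:\Gamma\to F$ and $\rho^*:\Gamma^*\to F$ be homomorphisms which agree on $\Gamma\cap\Gamma^*$. If $\rho$ is trivial on unipotent elements, then $\rho$ is trivial.
\end{lem}

\begin{proof}
The principal congruence subgroup of level $L$ in $\SL(2,\ZZ[1/p])$ is the amalgam of $\Gamma$ and $\Gamma^*$ over their intersection \cite[II.1.4]{Trees}. So $\rho$ extends to this group. By the congruence subgroup property of $\SL(2,\ZZ[1/p])$ \cite{Mennicke,Serre}, $\rho$ is trivial on some $\Gamma(L')$. Now apply (A).
\end{proof}

\section{Rational points and pairs of moduli}\label{secRational}

This section produces an additional symmetry of any subgroup that contains $H_q$ for two nearby moduli. We use the notation \eqref{groups}.

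\begin{thm}\label{thmNorm}
Fix $N,n\in\NN$, $0<\epsilon\le1$ and a multiple $L$ of $N$. There is a number $p_0$ with the following property. Let $K$ be a subgroup of index at most $n$ in $\Gamma_0(N)$ which contains all unipotent elements of $\Gamma(L)$. Suppose that $K$ contains $H_q$ and $H_{q'}$, where $q\ne q'$ are admissible and $q\equiv q'\bmod L$. Let $p$ be the least prime not dividing $qq'(q-q')$, and suppose that $p>p_0$. Then there is an integer $t$, with $L\mid t$ and $p\nmid t$, such that $T^{t/p}$ normalizes $K\cap\Delta$.
\end{thm}

We prepare the proof with two lemmas. The first uses the reciprocity between the moduli $q$, $e$ and $f$. Reciprocity of this kind is known for twisted moments of $L$-functions \cite{Conrey}, and the fact that membership in $H_q$ can be forced by congruence conditions on $q$ is used in \cite[Section 3]{BBB}.

\begin{lem}\label{lemRec}
Let $N\mid L$, and let $q,q'\in\NN$ be coprime to $N$. Let $e,f\in\NN$ be coprime to $Lqq'$, and assume that $q\equiv q'\bmod Lf$. Let $x,x'\in\ZZ$ satisfy
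$$
x\equiv x'\bmod L,\qquad qx\equiv q'x'\equiv f\bmod e .
$$
Then some element of $\langle H_q,H_{q'}\rangle\cap\Gamma(L)$ maps $(x,e)$ to $(x',e)$.
\end{lem}

\begin{proof}
Choose $y\in\ZZ$ with $qy\equiv e\bmod Nf$, and put
$$
B=\frac{f-qx}{e},\qquad C=\frac{qy-e}{f},\qquad D=\frac{1+BC}{q}.
$$
Then $B\in\ZZ$ and $C\in N\ZZ$. Also $D\in\ZZ$, because $BC\,ef\equiv-ef\bmod q$. So $\gamma=\sm qBCD$ lies in $H_q$. We have $qx+Be=f$ and
$$
q(Cx+De)=C(qx+Be)+e=Cf+e=qy,
$$
that is, $\gamma(x,e)=(f,y)$.

The same $y$ satisfies $q'y\equiv e\bmod Nf$. Repeating the construction with $q'$ and $x'$, we find $\gamma'=\sm{q'}{B'}{C'}{D'}\in H_{q'}$ with $\gamma'(x',e)=(f,y)$. Since $e$ and $f$ are units modulo $L$, the identities
$$Be=f-qx,\qquad Cf=qy-e,\qquad De=y-Cx$$
and their primed versions show that $\gamma\equiv\gamma'\bmod L$. The required element is $\gamma'^{-1}\gamma$.
\end{proof}

To apply Lemma \ref{lemRec} we need divisors of $q-q'$ in prescribed residue classes. These come from a variant of Linnik's argument on the least quadratic non-residue \cite{Linnik}. We make no attempt to prescribe the class modulo $D$ in the next lemma, and this is why no estimate for an individual character is needed.

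\begin{lem}\label{lemPrimes}
For every $A\geq1$ there is an integer $k=k(A)\ge A$ such that the following holds when $Y$ is large in terms of $A$. Let $\scrP$ be a set of at least $Y/(\log Y)^2$ primes in $(Y,2Y]$, and let $D\le Y^A$ be a positive integer with no prime factor in $\scrP$. Then there are a unit $\alpha$ modulo $D$ and a set $\scrS$ of at most $Y^{1/2}$ primes with this property. If $m\le Y^A$ is a positive integer coprime to $D$ with no prime factor in $\scrP\cup\scrS$, and $\mu$ is a unit modulo $m$, then the system
\begin{equation}\label{system}
\ell_1\cdots\ell_k\equiv\alpha\bmod D,\qquad \ell_1\cdots\ell_k\equiv\mu\bmod m
\end{equation}
has a solution in distinct primes $\ell_i\in\scrP$. The solution can be chosen to avoid any given set of at most $k$ primes.
\end{lem}

\begin{proof}
Put $h=\lceil4A\rceil$, $\eta=1/(8h)$ and $k=\lceil(2A+1)/\eta\rceil$. Implied constants depend only on $A$. Write $P(\chi)=\sum_{\ell\in\scrP}\chi(\ell)$. We apply (C) to $P(\chi)^h$, whose coefficients are at most $h!$ and have sum $|\scrP|^h$. This gives
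$$
\sum_{r\le Y^{2A}}\ \sum_{\substack{\chi\bmod r\\ \text{primitive}}}|P(\chi)|^{2h}\ll Y^h|\scrP|^h .
$$
Hence only $O(Y^{1/4}(\log Y)^{2h})$ of these characters satisfy $|P(\chi)|>|\scrP|Y^{-\eta}$. Let $\scrS$ be the set of all primes dividing their conductors. Then $|\scrS|\le Y^{1/2}$ for large $Y$.

Let $R(\alpha)$ be the number of tuples in $\scrP^k$ with product congruent to $\alpha$ modulo $D$. Choose $\alpha$ to maximize it, so that $R(\alpha)\geq|\scrP|^k/D$. We count the solutions of \eqref{system} in $\scrP^k$ by means of the characters $\chi=\chi_D\chi_m$ modulo $Dm$. Those with $\chi_m$ principal contribute $R(\alpha)/\varphi(m)$. For any other $\chi$, the conductor is divisible by a prime factor of $m$, and this prime is not in $\scrS$. Since no prime of $\scrP$ divides $Dm$, the sum $P(\chi)$ is unchanged on passing to the primitive character, and so $|P(\chi)|\le|\scrP|Y^{-\eta}$. The number of solutions is therefore at least
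\begin{equation}\label{lower}
\frac{|\scrP|^k}{Dm}-\frac{|\scrP|^k}{Y^{2A+1}}\geq\frac{Y^k}{2Dm(\log Y)^{2k}}.
\end{equation}

A residue class modulo $Dm$ contains $O(Y^j/(Dm))$ positive integers up to $(2Y)^j$ when $j\in\{k-2,k-1\}$, because $Y^{k-2}\geq Dm$. Each of these integers is a product of $j$ primes in at most $j!$ ways. It follows that $O(Y^{k-1}/(Dm))$ solutions involve one of $k$ given primes or contain a repeated prime. For large $Y$ this is less than \eqref{lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmNorm}]
Throughout, $p$ is large in terms of $L$, $n$ and $\epsilon$.

\medskip
\emph{Step 1: the choice of primes.} Every prime $\ell<p$ which does not divide $qq'$ divides $q-q'$. Since $q$ and $q'$ are admissible,
$$
\sum_{\ell\mid qq'}\frac1\ell\le\log\frac{q}{\varphi(q)}+\log\frac{q'}{\varphi(q')}\le2\log\frac1\epsilon .
$$
Let $\theta=\epsilon^2/10$. By Mertens' theorem the reciprocals of the primes in $(p^\theta,p)$ have sum $\log(1/\theta)+o(1)$. Those not dividing $qq'$ therefore contribute at least $2$. Splitting dyadically, we find $Y$ with $p^\theta\le Y<p$ such that $(Y,2Y]$ contains at least $Y/\log p\geq\theta Y/\log Y$ of them. Divide these primes into two sets $\scrP_1$, $\scrP_2$ whose sizes differ by at most one. All of them are smaller than $p$, divide $q-q'$, and are coprime to $Lqq'$.

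Set
$$
A_1=24nC_0/\theta,\qquad k_1=k(A_1),\qquad A_2=k_1+1 .
$$
First apply Lemma \ref{lemPrimes} to $\scrP_2$ with $A=A_2$ and $D=p$. This gives a unit $\beta$ modulo $p$ and a set $\scrS_2$. Remove the elements of $\scrS_2$ from $\scrP_1$. Then apply the lemma to $\scrP_1$ with $A=A_1$ and $D=Lp^2$. This gives a unit $\alpha$ modulo $Lp^2$ and a set $\scrS_1$. Choose integers $\xi$ and $t$ with
\begin{equation}\label{xit}
q\xi\equiv\beta\bmod p,\qquad q'(\xi+t\alpha)\equiv\beta\bmod p,\qquad L\mid t .
\end{equation}
Then $p\nmid\xi$, and $p\nmid t$ because $q\not\equiv q'\bmod p$. Put $g=T^{t/p}$.

\medskip
\emph{Step 2: vectors on which $g$ acts like an element of $K$.} Call a vector $v=(x,pe)\in\ZZ^2$ \emph{special} if $e$ is a product of $k_1$ distinct primes of $\scrP_1$ and
$$
e\equiv\alpha\bmod Lp^2,\qquad x\equiv\xi\bmod p,\qquad \gcd(x,e)=1 .
$$
We claim that
\begin{equation}\label{special}
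gv\in(K\cap\Gamma)\,v\qquad\text{for every special vector $v$.}
\end{equation}
The integer $e$ is at most $(2Y)^{k_1}\le Y^{A_2}$ and has no prime factor in $\scrP_2\cup\scrS_2$. So Lemma \ref{lemPrimes} provides a product $f$ of distinct primes of $\scrP_2$ with $f\equiv\beta\bmod p$ and $f\equiv qx\bmod e$. Note that $q\equiv q'\bmod Lef$. Put $x'=x+te$. By \eqref{xit},
$$
x\equiv x'\bmod L,\qquad qx\equiv q'x'\equiv f\bmod pe .
$$
Since $gv=(x',pe)$, the claim follows from Lemma \ref{lemRec} with $pe$ in place of $e$.

\medskip
\emph{Step 3: generators of $K\cap\Delta$.} Every element of $\SL(2,\ZZ/Q\ZZ)$ has a lift to $G$ with entries $O(Q^3)$. To see this, lift the bottom row to a coprime pair of size $O(Q^2)$, complete it to a matrix in $G$ of the same size, and multiply on the left by $T^j$ for a suitable $0\le j<Q$. As $\Delta\supseteq\Gamma(Lp^2)$, Schreier's lemma shows that $\Delta$ has generators with entries $O_L(p^{12})$. The subgroup $K\cap\Delta$ has index at most $n$ in $\Delta$. By Schreier's lemma again, it is generated by words of length at most $2n-1$ in these generators and their inverses.

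Let $\gamma=\sm abcd\in K\cap\Delta$ be one of these words. We shall prove that
\begin{equation}\label{goal}
g\gamma g^{-1}\in K .
\end{equation}
This suffices. Indeed $g$ normalizes $\Delta$, so \eqref{goal} gives $g(K\cap\Delta)g^{-1}\subseteq K\cap\Delta$, and the two groups have the same finite index in $\Delta$.

If $u\in\Delta$ is unipotent, then $u$ and $gug^{-1}$ are unipotent elements of $\Gamma$ and so lie in $K$. In proving \eqref{goal} we may therefore replace $\gamma$ by $\gamma u$. Taking
$$
u=\begin{pmatrix}1+Lp&-L\\Lp^2&1-Lp\end{pmatrix}
$$
changes $d$ by $-Lp$ modulo $p^2$. So we may assume that
$$
d=1+Lp\,d_1,\qquad p\nmid d_1,\qquad p|d|\le p^{24n}.
$$
Write $c=Lp^2m$, so that $\gcd(m,d)=1$. Taking $u=\sm10{Lp^2j}1$ leaves $d$ unchanged and replaces $m$ by $m+jd$. Fewer than $p$ primes lie in $\scrP_1\cup\scrS_1$ or divide $Lp$. By (D) with $Q=p|d|$ we may thus assume that $m$ is a prime which is none of these, that $m\le p^{24nC_0}\le Y^{A_1}$, and that
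\begin{equation}\label{mcong}
m\xi\equiv-d_1\alpha\bmod p .
\end{equation}

\medskip
\emph{Step 4: a special vector with special image.} By Lemma \ref{lemPrimes} there is a product $e$ of $k_1$ distinct primes of $\scrP_1$ with $e\equiv\alpha\bmod Lp^2$. The same lemma gives a second such product $e'$, coprime to $e$, with
$$
e'\equiv\alpha\bmod Lp^2,\qquad e'\equiv de\bmod m .
$$
We have $e'-de\equiv-Lp\,d_1\alpha\bmod Lp^2$. Hence
$$
x=\frac{e'-de}{Lpm}
$$
is an integer, and $x\equiv\xi\bmod p$ by \eqref{mcong}. Any common divisor of $x$ and $e$ divides $e'$, so $\gcd(x,e)=1$. Thus $v=(x,pe)$ is special, and in particular primitive. Its image
$$
\gamma v=(ax+bpe,\ Lp^2mx+dpe)=(ax+bpe,\ pe')
$$
is primitive and has first coordinate congruent to $\xi$ modulo $p$. So $\gamma v$ is special as well.

By \eqref{special} there are $\kappa,\kappa'\in K\cap\Gamma$ with $\kappa v=gv$ and $\kappa'\gamma v=g\gamma v$. The element
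$$
(\kappa'\gamma)^{-1}\,(g\gamma g^{-1})\,\kappa
$$
lies in $\Gamma$ and fixes $v$. It is therefore unipotent and belongs to $K$. Since $\kappa,\kappa',\gamma\in K$, this proves \eqref{goal}.
\end{proof}

\section{Main theorem}\label{secMain}

We can now state the repulsion property behind Theorem \ref{thm1}.

\begin{thm}\label{thmMain}
Fix $N,n\in\NN$ and $0<\epsilon\le1$. There is an integer $M\ge1$ such that the following holds. Let $q\neq q'$ be admissible with $q\equiv q'\bmod M$. Then every subgroup $K$ of index at most $n$ in $\Gamma_0(N)$ which contains $H_q$ and $H_{q'}$ also contains $\Gamma_1(N)$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm1} and Corollary \ref{cor1}]
The group $\Gamma_0(N)$ is finitely generated, so it has finitely many subgroups of index at most $n$. By Theorem \ref{thmMain}, each of them either contains $\Gamma_1(N)$ or contains $H_q$ for at most $M$ admissible $q$. This gives the first assertion of Theorem \ref{thm1}. For the second, apply the first to $\pi^{-1}(\pi(H_q))$, whose index is at most the order of the image of $\pi$.

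For the corollary, let $K$ consist of those $\gamma=\sm abcd\in\Gamma_0(N)$ with $f|_k\gamma=\psi(d)f$. This is a subgroup of finite index, and it contains $H_q$ for infinitely many primes $q$. Hence $K\supseteq\Gamma_1(N)$.
\end{proof}

In the rest of this section we reduce Theorem \ref{thmMain} to a statement about simple quotients. Put $n'=n\,[G:\Gamma_0(N)]$ and $L=12N\cdot n'!$. Since $[G:K]\le n'$, the $L$-th power of every element of $G$ lies in $K$. In particular $K$ contains all unipotent elements of $\Gamma=\Gamma(L)$. Let $p_0\geq L$ be as in Theorem \ref{thmNorm}, and define
$$
M=L\prod_{\ell\le p_0}\ell ,
$$
the product being over primes. Then the prime $p$ of Theorem \ref{thmNorm} exceeds $p_0$, and we obtain $g=T^{t/p}$ normalizing $K\cap\Delta$. By \eqref{TW} it is enough to show that $K\supseteq\Gamma$.

\begin{lem}\label{lemExt}
Suppose that $K\not\supseteq\Gamma$. Then there are a finite simple group $F$, a surjective homomorphism $\rho:\Gamma\to F$ which is trivial on unipotent elements, and a homomorphism $\rho^*:\Gamma^*\to F$ such that $\rho^*=\rho$ on $\Delta$.
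\end{lem}

\begin{proof}
Let $K_0$ be the intersection of the $\Gamma$-conjugates of $K\cap\Gamma$, and let $F_0=\Gamma/K_0$. Then $1<|F_0|\le n!<p$. The group $K_0$ contains all unipotent elements of $\Gamma$, so $\Gamma=K_0\Delta$ by (A). Hence $F_0\simeq\Delta/(K_0\cap\Delta)$, and $K_0\cap\Delta$ is the intersection of the $\Delta$-conjugates of $K\cap\Delta$. It follows that $g$ normalizes $K_0\cap\Delta$ and induces an automorphism of $F_0$. Its order divides $p$, because $g^p=T^t\in K_0\cap\Delta$. As $p>|F_0|$, this automorphism is the identity.

Let $F$ be a simple quotient of $F_0$ and $\rho:\Gamma\to F$ the projection. Then $\rho(\Delta)=F$, and $\rho(g\gamma g^{-1})=\rho(\gamma)$ for all $\gamma\in\Delta$. By \eqref{gen}, the group $R=\Delta\cap\ker\rho$ is normal in $\Gamma^*$, and $E=\Gamma^*/R$ acts on its normal subgroup $\Delta/R\simeq F$ by inner automorphisms. The centralizer of $F$ in $E$ therefore maps onto $E/F\simeq\SL(2,\FF_p)$, and it is a central extension of this group. Since $p\geq5$, the group $\SL(2,\FF_p)$ is perfect, and by (B) its Schur multiplier is trivial. So the central extension splits, and $E\simeq F\times\SL(2,\FF_p)$. We take for $\rho^*$ the projection to the first factor.
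\end{proof}

To prove Theorem \ref{thmMain} it remains to show that no triple $F,\rho,\rho^*$ as in Lemma \ref{lemExt} exists.

\section{Proof of Theorem \ref{thmMain} for non-abelian quotients}\label{secNonab}

Assume that $F$ is non-abelian, and let $\gamma\in\Gamma\cap\Gamma^*$. For every $\delta\in\Delta$ we have $\gamma\delta\gamma^{-1}\in\Delta$, and therefore
$$
\rho(\gamma)\rho(\delta)\rho(\gamma)^{-1}=\rho(\gamma\delta\gamma^{-1})=\rho^*(\gamma)\rho(\delta)\rho^*(\gamma)^{-1}.
$$
By (A) we have $\rho(\Delta)=F$, and the centre of $F$ is trivial. Hence $\rho(\gamma)=\rho^*(\gamma)$. Lemma \ref{ihara} now shows that $\rho$ is trivial, which contradicts its surjectivity. \qed

\section{Proof of Theorem \ref{thmMain} for abelian quotients}\label{secAb}

If $F$ is cyclic of prime order, then $\rho$ and $\rho^*$ may differ on $\Gamma\cap\Gamma^*$, and Lemma \ref{ihara} does not apply directly. Following the strengthening of Ihara's lemma by Calegari, Dimitrov and Tang \cite[Section 4]{CDT}, we show instead that $\rho$ is invariant under conjugation by $G$. The next lemma rules this out.

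\begin{lem}\label{lemInv}
Let $12\mid L$. A homomorphism $\rho:\Gamma(L)\to\QQ/\ZZ$ which is invariant under conjugation by $G$ and vanishes at $T^L$ is zero.
\end{lem}

\begin{proof}
Consider the inflation-restriction sequence
$$
\Hom(G,\QQ/\ZZ)\longrightarrow\Hom(\Gamma(L),\QQ/\ZZ)^G\longrightarrow H^2(\SL(2,\ZZ/L\ZZ),\QQ/\ZZ).
$$
The commutator subgroup of $G$ contains $\Gamma(12)$, so the first map is zero. The group on the right has order two by (B). Hence there is at most one non-zero invariant homomorphism. We can write one down:
$$
1+L\begin{pmatrix}a&b\\c&d\end{pmatrix}\longmapsto\frac{a+b+c}{2}\bmod1 .
$$
This is a homomorphism because $L$ is even. The determinant condition gives $a\equiv d\bmod2$. Modulo $2$, conjugation by $T$ sends $(a,b,c)$ to $(a+c,b+c,c)$, and conjugation by $\sm0{-1}10$ sends it to $(a,c,b)$. So the homomorphism is invariant. Its value at $T^L$ is $\frac12$, so it is not $\rho$, and therefore $\rho=0$.
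\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{thmMain}]
Regard $F$ as a subgroup of $\QQ/\ZZ$. Let $h\in\Gamma(p^2)$. Then $\sigma h\sigma^{-1}\in\Gamma(p)$. Hence $h$ normalizes $\Gamma$, $\Gamma^*$ and $\Delta$, and it acts trivially on $\Gamma^*/\Delta$. The homomorphism $\rho-\rho^*$ on $\Gamma\cap\Gamma^*$ vanishes on $\Delta$, so it is invariant under conjugation by $h$. In other words, the two homomorphisms
$$
\gamma\mapsto\rho(h\gamma h^{-1})-\rho(\gamma)\quad\text{on }\Gamma,\qquad
\gamma\mapsto\rho^*(h\gamma h^{-1})-\rho^*(\gamma)\quad\text{on }\Gamma^*
$$
agree on $\Gamma\cap\Gamma^*$. The first vanishes on unipotent elements, so it is zero by Lemma \ref{ihara}.

Thus $\rho$ is invariant under conjugation by $\Gamma(p^2)\Gamma(L)=G$. By Lemma \ref{lemInv} it is zero, which again contradicts its surjectivity. We conclude that $K\supseteq\Gamma(L)$. Since $T,W\in K$, it follows from \eqref{TW} that $K\supseteq\Gamma_1(N)$.
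\end{proof}

\end{document}
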